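\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbf C}\newcommand{\R}{\mathbf R}\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}\newcommand{\F}{\mathbf F}\renewcommand{\P}{\mathbf P}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\im}{im}\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Monodromy, vanishing tori and the Betti numbers of real degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We bound the Betti numbers of the real locus of the general fibre of a real degeneration, without assumptions on the real topology of the strata. We prove Viro's inequality $b_1\le h^{1,1}$ for semi-stable degenerations of simply connected surfaces with real triple points and real components of geometric genus zero, and we compute the correction term in general. In all dimensions, we refine the Smith--Thom inequality using the Jordan blocks of the monodromy modulo $2$, and we bound the intermediate Betti numbers using vanishing tori. As an application, generic small perturbations of large hyperplane arrangements are far from maximal in dimension at least two.
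\end{abstract}

\section{Introduction}

Fix a projective real degeneration $\pi\colon X\to\DD$ with general real fibre $Y=X_t$, $0<t<1$, of dimension $n$. Definitions are collected in Section~\ref{sec:setup}. The Betti numbers $b_i$ and their sum $b_*$ are taken over $\F_2$. The Smith--Thom inequality says that $b_*(\R Y)\le b_*(Y)$, and $Y$ is \emph{maximal} if equality holds.

Our first result concerns surfaces. If $\pi$ is semi-stable, complex conjugation acts on the dual complex $\Delta$ of $X_0=\bigcup S_i$. We denote by $w^\pm$ the dimensions of its eigenspaces on $H^2(\Delta;\Q)$. We also set
\[
 \tau=\tfrac12\bigl(b_*(Y)-2-\dim H^2(Y;\Q)\bigr),
\]
which is zero when $H_1(Y;\F_2)=0$.

\begin{theorem}\label{thm:viro}
For every real semi-stable degeneration of connected surfaces,
\[
 b_1(\R Y)\le h^{1,1}(Y)+\sum_i p_g(S_i)+w^-+\tau .
\]
In particular, suppose that $Y$ is simply connected, that all components and all triple points of $X_0$ are real, and that $p_g(S_i)=0$ for all $i$. Then $b_1(\R Y)\le h^{1,1}(Y)$.
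\end{theorem}

The double curves may have any genus and any number of ovals, and the real loci of the components are arbitrary. Equation~\eqref{eq:exact} below gives the exact difference between the two sides. The next statement holds in every dimension and does not require semi-stability.

\begin{theorem}\label{thm:jordan}
Let $\pi$ be a real degeneration. Among the Jordan blocks with eigenvalue $1$ of the monodromy on $H^*(Y;\F_2)$, let $J_{\mathrm{odd}}$ have odd size and $J_{\mathrm{even}}$ have even size. Then
\[
 b_*(\R Y)\le J_{\mathrm{odd}}+2J_{\mathrm{even}}.
\]
\end{theorem}

Thus a block of size $k$, which counts $k$ times in the Smith--Thom inequality, can be counted at most twice. To bound individual Betti numbers in higher dimensions, we use the tori in $Y$ that collapse to points of $X_0$.

\begin{theorem}\label{thm:tori}
Let $\pi$ be a totally real semi-stable degeneration with $n\ge1$. Let $A\subset H_*(Y;\F_2)$ be spanned by the vanishing tori of the real points of $X_0$. Then
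\[
 \sum_{i=1}^{n-1}b_i(\R Y)\le b_*(Y)-2\dim A .
\]
In particular, if $Y$ is maximal, then $\R Y$ has at least $\dim A$ connected components.
\end{theorem}

For threefolds this gives a bound on $b_1(\R Y)$ by Hodge numbers, see Corollary~\ref{cor:threefold}. Finally, Theorem~\ref{thm:jordan} limits what small perturbations can achieve beyond curves.

\begin{corollary}\label{cor:arr}
Let $n\ge2$ and $d\ge n+2$. Let $\ell_1,\dots,\ell_d$ be linear forms on $\P^{n+1}$ with real product, and let $g$ be a real form of degree $d$. Assume that $\ell_1\cdots\ell_d\,g=0$ is a reduced normal crossing divisor. For small real $t\ne0$, the hypersurface $Y=\{\ell_1\cdots\ell_d+tg=0\}$ satisfies
\[
 b_*(\R Y)\le b_*(Y)-2\Bigl\lfloor\frac n2\Bigr\rfloor\binom{d-2}{n+1}.
\]
For odd $d$, one can replace $d-2$ by $d-1$.
\end{corollary}

Since $b_*(Y)\sim d^{n+1}$, these hypersurfaces are not even asymptotically maximal.

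\paragraph{Motivation and context}
Rau \cite{Rau} describes $\R Y$ as a space glued from covers of the strata of $\R X_0$. This raises the question of which real varieties can arise from a given kind of degeneration. A basic test is Viro's conjecture that $b_1(\R Y)\le h^{1,1}(Y)$ for simply connected surfaces. Itenberg disproved it in general, and proved it for surfaces obtained by primitive patchworking \cite{Ite93,Ite97}.

Renaudineau and Shaw \cite{RS} established $b_i(\R Y)\le\sum_p h^{p,i}(Y)$ for primitively patchworked hypersurfaces of any dimension. Versions for non-singular tropical limits of higher codimension appear in \cite{RRS}. Ambrosi and Manzaroli \cite{AM} treat semi-stable degenerations under assumptions on the real and complex topology of all open strata. Torsion matters in such statements, see \cite{Enr}. The related identity $\chi(\R Y)=\sigma(Y)$ is due to Itenberg and Bertrand for patchworks \cite{Ite97,Ber}, and to Brugallé for semi-stable degenerations, again under assumptions on the strata \cite{Bru21}. These works are the closest to ours. We replace the conditions on the strata by information on the monodromy and the vanishing cycles.

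Our tools are classical: the limit mixed Hodge structure of Schmid and Steenbrink, the trace argument behind Comessatti's inequalities, and localization in equivariant cohomology. The fact that conjugation inverts monodromy has been used before, for example in \cite{MP}. Lemma~\ref{lem:components} can be viewed as a statement about Kalinin's spectral sequence and Viro's homomorphisms, for which we refer to \cite{DK}.

The results are restrictions on fibres of degenerations, and they fall short of solving the main extremal problems for surfaces in $\R\P^3$. In degree $d$, the leading coefficient of the largest possible $b_1$ lies between $3/4$ and $5/6$ \cite{Bih,Bru06}. We do not narrow this gap. Nor do we decide whether a quintic can have $b_1=47$ \cite{Ore}, although Example~\ref{ex:quintic} excludes a large class of constructions.

\section{Real degenerations}\label{sec:setup}

\begin{definition}
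A \emph{real degeneration} is a projective morphism $\pi\colon X\to\DD$ to the unit disc, smooth over $\DD\setminus\{0\}$, together with an anti-holomorphic involution $c$ of $X$ covering conjugation. It is \emph{semi-stable} if $X$ is smooth and $X_0$ is a reduced normal crossing divisor with smooth components. It is then \emph{totally real} if $c$ preserves each component passing through a real point.
\end{definition}

The family is equivariantly trivial over $(0,1)$, and we use this to identify the fibres there with $Y$. The induced involution on cohomology is again denoted by $c$. For complex coefficients we extend it $\C$-linearly. Let $T$ be the monodromy. The involution acts on the bundle over the circle $|z|=t$ and reverses that circle. Hence, for any coefficients,
\begin{equation}\label{eq:dihedral}
 cTc=T^{-1}.
\end{equation}

Assume now that $\pi$ is semi-stable. Near $q\in X_0$ there are coordinates with $\pi=z_1\cdots z_k$. For small $t>0$, the \emph{vanishing torus} of $q$ is
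\[
 \theta_q=\{z_1\cdots z_k=t,\quad |z_1|=\dots=|z_k|,\quad z_{k+1}=\dots=z_{n+1}=0\}\subset X_t .
\]
It has dimension $k-1$. We call $q$ a \emph{vertex} if $k=n+1$. If $\pi$ is totally real and $q$ is real, the coordinates can be chosen real. Then $c$ preserves $\theta_q$ and has $2^{k-1}$ fixed points on it.

We recall the facts from Hodge theory that we need, see \cite{Sch,Ste,Cle} and \cite[Chapter~11]{PS}.

\begin{enumerate}
\item[(H1)] On $H^k(Y;\Q)$ the monodromy is unipotent, and $N=\log T$ satisfies $N^{k+1}=0$. Let $W$ be the weight filtration of $N$, so that $N^j\colon\Gr^W_{k+j}\to\Gr^W_{k-j}$ is bijective. If $F_s$ is the Hodge filtration of $X_s$, then
\[
 F_\infty=\lim_{s\to0^+}\exp\Bigl(-\frac{\log s}{2\pi i}N\Bigr)F_s
\]
exists. The pair $(W,F_\infty)$ is a mixed Hodge structure, and $N$ has type $(-1,-1)$.

\item[(H2)] The natural map $H^k(\Delta;\Q)\to H^k(X_0;\Q)=H^k(X;\Q)\to H^k(Y;\Q)$ is an isomorphism onto $W_0$.

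\item[(H3)] For $n=k=2$, we have $h^{2,0}(\Gr^W_2)=\sum_ip_g(S_i)$. Indeed, in the weight two row of the weight spectral sequence, all terms other than $\bigoplus_iH^2(S_i)$ have type $(1,1)$.

\item[(H4)] For $x,y\in H^n(Y;\Q)$,
\[
 \langle N^nx\cup y,[Y]\rangle=\pm\sum_{q\text{ vertex}}\langle x,\theta_q\rangle\langle y,\theta_q\rangle .
\]
\end{enumerate}

\begin{example}\label{ex:roots}
Let $X_t=\{z^k=t\}$. The monodromy permutes the $k$ points cyclically. Over $\F_2$ it has a single Jordan block with eigenvalue $1$, whose size is the largest power of $2$ dividing $k$. Theorem~\ref{thm:jordan} allows one real point for odd $k$ and two for even $k$. Both bounds are attained.
\end{example}

\section{The limit Hodge structure}

Throughout this section, $\pi$ is semi-stable.

\begin{lemma}\label{lem:swap}
The involution $c$ preserves $W$ and anticommutes with $N$. On each graded piece of $W$ it exchanges the Hodge types $(r,s)$ and $(s,r)$.
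\end{lemma}

\begin{proof}
Equation~\eqref{eq:dihedral} gives $cN=-Nc$, and $N$ and $-N$ have the same weight filtration. For real $s>0$, the involution of $X_s$ is anti-holomorphic, so $cF_s=\overline{F_s}$. The number $\lambda=-\log s/2\pi i$ is purely imaginary. Therefore
\[
 c\,e^{\lambda N}F_s=e^{-\lambda N}\overline{F_s}=\overline{e^{\lambda N}F_s}.
\]
In the limit we get $cF_\infty=\overline{F_\infty}$, which proves the last claim.
\end{proof}

Let $Y$ be a connected surface, and write $\Gr_j=\Gr_j^WH^2(Y;\C)$. We set
\[
 p=\sum_ip_g(S_i),\qquad w=w^++w^-,\qquad 2\gamma=\dim\Gr_1,\qquad P=\ker(N\colon\Gr_2\to\Gr_0).
\]
Let $m^\pm$ be the dimensions of the eigenspaces of $c$ on $P^{1,1}$.

\begin{proposition}\label{prop:euler}
We have $p_g(Y)=w+\gamma+p$ and
\[
 \chi(\R Y)=\sigma(Y)+2(m^+-p-w^-).
\]
\end{proposition}

\begin{proof}
By (H1), $\Gr_2=P\oplus N\Gr_4$, and $N$ induces isomorphisms
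\[
 \Gr_4\to N\Gr_4\to\Gr_0,\qquad \Gr_3\to\Gr_1 .
\]
The first three spaces have types $(2,2)$, $(1,1)$ and $(0,0)$, and dimension $w$ by (H2). The space $\Gr_1$ has types $(1,0)$ and $(0,1)$. By (H3), $h^{2,0}(P)=p$. Since $F_\infty$ and $F_s$ have the same dimensions,
\[
 p_g(Y)=w+\gamma+p,\qquad h^{1,1}(Y)=w+2\gamma+m^++m^- .
\]
The Hodge index theorem now yields
\begin{equation}\label{eq:sig}
 \sigma(Y)=2+2p_g(Y)-h^{1,1}(Y)=2+w+2p-m^+-m^- .
\end{equation}

Next we compute the trace of $c$. The map in (H2) is equivariant, so the trace on $\Gr_0$ is $w^+-w^-$. As $N$ anticommutes with $c$, the traces on $\Gr_4$ and $N\Gr_4$ cancel, and so do those on $\Gr_3$ and $\Gr_1$. By Lemma~\ref{lem:swap}, the trace on $P$ is $m^+-m^-$.

On $H^1(Y)$ and $H^3(Y)$ the trace is zero, because $c$ exchanges Hodge types. On $H^0(Y)$ and $H^4(Y)$ it is one. By the Lefschetz fixed point formula,
\[
 \chi(\R Y)=2+w^+-w^-+m^+-m^- .
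\]
Subtracting \eqref{eq:sig} gives the claim.
\end{proof}

From now on, $a(Y)=\frac12(b_*(Y)-b_*(\R Y))\ge0$ denotes the Smith deficiency.

\begin{proof}[Proof of Theorem~\ref{thm:viro}]
We have $2b_1(\R Y)=b_*(\R Y)-\chi(\R Y)$. By the first equality in \eqref{eq:sig}, we also have $b_*(Y)-\sigma(Y)=2h^{1,1}(Y)+2\tau$. Hence Proposition~\ref{prop:euler} gives
\begin{equation}\label{eq:exact}
 b_1(\R Y)=h^{1,1}(Y)+p+w^-+\tau-m^+-a(Y).
\end{equation}
This proves the inequality. If all components and triple points are real, then $c$ fixes each triangle of $\Delta$ together with its corners. It therefore acts trivially on $2$-cochains, and $w^-=0$.
\end{proof}

Equality holds in the first inequality of Theorem~\ref{thm:viro} exactly when $Y$ is maximal and $m^+=0$. The proposition also shows that some real surfaces admit very few degenerations. Recall Comessatti's inequality $\chi(\R Y)\ge2-h^{1,1}(Y)$.

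\begin{corollary}\label{cor:extremal}
If $\chi(\R Y)=2-h^{1,1}(Y)$, then $w^+=\gamma=0$. If moreover all components and triple points of $X_0$ are real, then $T$ acts trivially on $H^2(Y;\Q)$.
\end{corollary}

\begin{proof}
The assumption reads $\chi(\R Y)=\sigma(Y)-2p_g(Y)$. By Proposition~\ref{prop:euler}, this means $m^++w^++\gamma=0$. If also $w^-=0$, then $H^2(Y)$ is pure of weight two, so $N=0$.
\end{proof}

\begin{example}\label{ex:quintic}
A smooth quintic surface has $b_*=55$, $h^{1,1}=45$ and $\sigma=-35$. Suppose that $b_1(\R Y)=47$. The inequalities of Smith--Thom and Comessatti give $2\le b_0(\R Y)\le4$. The congruences of Rokhlin and Gudkov--Krakhnov--Kharlamov state that $\chi\equiv\sigma$ modulo $16$ if $a=0$, and $\chi\equiv\sigma\pm2$ modulo $16$ if $a=1$, see \cite{DK}. They exclude $b_0=4$ and $b_0=3$.

Hence $\chi(\R Y)=-43=2-h^{1,1}$, and Corollary~\ref{cor:extremal} applies. No such quintic comes from a semi-stable degeneration with real components, real triple points and non-trivial monodromy.
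\end{example}

\section{Vanishing tori}

Here the dimension is arbitrary and all coefficients are in $\F_2$. Let $G=\{1,c\}$, and let $M=H_G^*(Y)$ be Borel equivariant cohomology. It is a finitely generated graded module over $H_G^*(\mathrm{pt})=\F_2[u]$. We refer to \cite{AP} for the localization theorem and the integration formula used below. The first lemma is standard.

\begin{lemma}\label{lem:codim}
The image $E$ of $M\to H^*(Y)$ has codimension $a(Y)$. In particular, $\rk(1+c)\le a(Y)$ on $H^*(Y)$.
\end{lemma}

\begin{proof}
Write $M$ as a sum of $r$ free and $s$ torsion cyclic graded modules. By localization, $r=b_*(\R Y)$. The Gysin sequence
\[
 0\to M/uM\to H^*(Y)\to\ker(u\colon M\to M)\to0
\]
gives $\dim E=r+s$ and $b_*(Y)=r+2s$. Thus $s=a(Y)$. The last claim follows from $E\subset\ker(1+c)$.
\end{proof}

\begin{lemma}\label{lem:components}
Let $A\subset H_*(Y)$ be spanned by the classes of closed $c$-invariant submanifolds, each of which has finitely many real points. Then
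\[
 b_0(\R Y)\ge\dim A-a(Y).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:codim}, the pairing between $A$ and $E$ has rank $r\ge\dim A-a(Y)$. Among the given submanifolds, choose $Z_1,\dots,Z_r$ that define independent linear forms on $E$. Equivariant integration over $Z_j$ is an $\F_2[u]$-linear map $I_j\colon M\to\F_2[u]$. Its reduction modulo $u$ is evaluation on $[Z_j]$.

The maps $I_j$ are independent over the field $\F_2(u)$. Indeed, a relation could be rescaled to have polynomial coefficients, not all divisible by $u$, and then reduced modulo $u$.

On the other hand, the integration formula gives
\[
 I_j(x)=u^{-\dim Z_j}\sum_{y\in Z_j\cap\R Y}x|_y .
\]
The restriction $x|_y\in\F_2[u]$ depends only on the component of $\R Y$ containing $y$. All the $I_j$ therefore lie in the span of $b_0(\R Y)$ linear forms, and $r\le b_0(\R Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
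The vanishing tori of real points satisfy the assumption of Lemma~\ref{lem:components}. This gives the statement for maximal $Y$. In general, $b_n(\R Y)=b_0(\R Y)$ implies
\[
 \sum_{i=1}^{n-1}b_i(\R Y)=b_*(Y)-2a(Y)-2b_0(\R Y)\le b_*(Y)-2\dim A.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:threefold}
Let $\pi$ be a totally real semi-stable degeneration of connected threefolds. Assume that $H^*(Y;\Z)$ has no $2$-torsion and that $h^{1,0}=h^{2,0}=0<h^{3,0}$. If the vanishing tori of the real vertices span a subspace of dimension $h^{3,0}$ in $H_3(Y;\F_2)$, then
\[
 b_1(\R Y)\le h^{1,1}(Y)+h^{2,1}(Y).
\]
\end{corollary}

\begin{proof}
Near a real vertex there are smooth real points of $X_0$, whose vanishing tori are points. So $\dim A\ge1+h^{3,0}$. Now use $b_*(Y)=2(1+h^{1,1}+h^{2,1}+h^{3,0})$ and $b_1(\R Y)=b_2(\R Y)$.
\end{proof}

\section{Jordan blocks}

Theorem~\ref{thm:jordan} rests on a property of representations of the infinite dihedral group in characteristic two.

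\begin{lemma}\label{lem:dihedral}
Let $V$ be a finite-dimensional $\F_2$-vector space with automorphisms $c,T$ such that $c^2=1$ and $cTc=T^{-1}$. Let $k_1,\dots,k_r$ be the sizes of the Jordan blocks of $T$ with eigenvalue $1$. Then
\[
 \dim V-2\rk(1+c)\le\sum_{i=1}^r\Bigl(k_i-2\Bigl\lfloor\frac{k_i-1}2\Bigr\rfloor\Bigr).
\]
\end{lemma}

\begin{proof}
Set $U=\im(1+c)$ and $\nu=1+T$. The identity
\[
 (1+c)+T(1+c)T^{-1}=(1+T^2)c=\nu^2c
\]
shows that
\begin{equation}\label{eq:contain}
 \nu^2V\subset U+TU .
\end{equation}
Since $c\nu c=T^{-1}\nu$, the Fitting decomposition of $V$ with respect to $\nu$ is preserved by $c$. We may treat its two summands separately. If $\nu$ is invertible, then \eqref{eq:contain} gives $\dim V\le2\dim U$, as required.

Assume that $\nu$ is nilpotent. Then $V$ is a module over $R=\F_2[[\nu]]$. The element $s=T+T^{-1}=T^{-1}\nu^2$ commutes with $c$, so $U$ is a module over $R_0=\F_2[[s]]$. Write $U\cong\bigoplus_lR_0/(s^{e_l})$. The ring $R$ is free over $R_0$ with basis $1,T$. Hence $U+TU$ is a quotient of the $R$-module
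\[
 R\otimes_{R_0}U\cong\bigoplus_lR/(\nu^{2e_l}).
\]
By \eqref{eq:contain}, the module $\nu^2V\cong\bigoplus_{k_i>2}R/(\nu^{k_i-2})$ is a subquotient of it.

For an $R$-module $L$ of finite length, the number of cyclic summands of length at least $h$ equals
\[
 \dim\bigl(\nu^{h-1}L\cap\ker\nu\bigr)=\dim\bigl(\nu^{h-1}L/\nu^hL\bigr).
\]
The left expression cannot increase on passing to a submodule. The right one cannot increase on passing to a quotient. Taking $h=2j-1$, we obtain
\[
 \#\{l:e_l\ge j\}\ge\#\{i:k_i\ge2j+1\}\qquad\text{for all }j\ge1.
\]
Summing over $j$ gives $\dim U\ge\sum_i\lfloor(k_i-1)/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}]
Let $V=H^*(Y;\F_2)$. By Lemma~\ref{lem:codim}, $b_*(\R Y)\le\dim V-2\rk(1+c)$. By \eqref{eq:dihedral}, we can apply Lemma~\ref{lem:dihedral}. Its $i$-th summand is $1$ for odd $k_i$ and $2$ for even $k_i$.
\end{proof}

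\begin{remark}\label{rem:block}
The proof shows that every unipotent block of size $k$ adds at least $\lfloor(k-1)/2\rfloor$ to $a(Y)$. It also shows that $T^2=1$ on $H^*(Y;\F_2)$ whenever $Y$ is maximal.
\end{remark}

\section{Small perturbations}

We now turn to pencils. Let $f_1,\dots,f_r$ define smooth hypersurfaces in $\P^{n+1}$, and let $g$ have the same degree as their product. Assume that $f_1\cdots f_r\,g=0$ is a reduced normal crossing divisor. We consider the family $\{f_1\cdots f_r+tg=0\}$ over a small disc. The following resolution is well known.

\begin{lemma}\label{lem:model}
This family has a projective semi-stable model whose components are birational to the hypersurfaces $f_i=0$. Its vertices are the points where $n+1$ of the $f_i$ vanish, and the family is unchanged near them. If $g$ and all $f_i$ are real, so are the model and its components.
\end{lemma}

\begin{proof}
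Blow up the strict transforms of the divisors $\{f_i=t=0\}$ one after the other. Where $g\ne0$, the family is already semi-stable and nothing changes. Elsewhere, at each step, a singular point has a neighbourhood of the form
\[
 x_1\cdots x_k=sz,\qquad t=s\,y_1\cdots y_l,\qquad k+l\le n,
\]
starting with $l=0$. The next centre through it is $\{x_1=s=0\}$.

In the chart $x_1=sx_1'$ we can eliminate $z$, and the family is semi-stable. In the chart $s=x_1s'$ we get the same form with $(k,l)$ replaced by $(k-1,l+1)$. For $k=1$ the family is semi-stable. These steps create no new components, and at most $n$ components meet over a point of $g=0$.
\end{proof}

\begin{example}
Take any number of real planes, quadrics and cubics in general position in $\P^3$, with all triple points real. By Lemma~\ref{lem:model} and Theorem~\ref{thm:viro}, every generic small real perturbation of their union satisfies $b_1(\R Y)\le h^{1,1}(Y)$. This includes ellipsoids, cubics with two real components and non-maximal double curves.
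\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:arr}]
Changing the sign of $g$ if necessary, we assume $t>0$. We use the model of Lemma~\ref{lem:model} only to compute the complex monodromy, so the individual $\ell_i$ need not be real. Its vertices are indexed by the $(n+1)$-subsets of $\{1,\dots,d\}$. Let $C$ be the $\F_2$-vector space with these subsets as an orthonormal basis, and define
\[
 \rho\colon H^n(Y;\F_2)\to C,\qquad \rho(x)=\sum_q\langle x,\theta_q\rangle\,q .
\]
The integral cohomology of $Y$ is torsion-free. By (H1), $(T-1)^{n+1}=0$ and $(T-1)^n=N^n$ on $H^n(Y;\Z)$. Thus (H4) reduces modulo $2$ to
\begin{equation}\label{eq:gram}
 \langle(T-1)^nx\cup y,[Y]\rangle=\rho(x)\cdot\rho(y).
\end{equation}

For an $(n+2)$-subset $I$, let $\partial I\in C$ be the sum of its $(n+1)$-subsets. We claim that $\partial I\in\im\rho$. The complex data $(\ell_1,\dots,\ell_d,g)$ satisfying the normal crossing condition form a connected open set. Along a path in it, the nearby fibres and the tori $\theta_q$ vary continuously. So $\im\rho$ does not depend on the data.

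We may therefore choose real data such that the $\ell_i$ with $i\in I$ bound a small simplex $\Sigma\subset\R^{n+1}$ and are positive inside it, while $-g$ and the other $\ell_j$ are positive on all of $\Sigma$. Then $Y$ misses $\partial\Sigma$, so $Y\cap\Sigma$ is a closed $n$-manifold. Near a corner $q$ of $\Sigma$, it is the positive part of $\{z_1\cdots z_{n+1}=t\}$ in suitable real coordinates. It hence meets $\theta_q$ transversally in one point. For small $t$ it misses the tori of all other vertices. Its Poincaré dual is mapped to $\partial I$, which proves the claim.

Now consider the vectors $\partial(K\cup\{1\})$, where $K$ runs through the $(n+1)$-subsets of $\{2,\dots,d\}$. The scalar product of two of them is $n+2$ if $K=K'$, is $1$ if $|K\cap K'|=n$, and is $0$ otherwise. Their Gram matrix is therefore $1+B^{\mathsf T}B$. Here $B$ is the boundary map from $(n+1)$-subsets to $n$-subsets of a set with $d-1$ elements. This matrix is the identity on $\ker B$, so its rank is at least
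\[
 \dim\ker B=\binom{d-2}{n+1}.
\]

Let $B'$ be the boundary map from $(n+2)$-subsets to $(n+1)$-subsets. Then $BB'=0$ and $B^{\mathsf T}B+B'B'^{\mathsf T}=d-1$. For odd $d$ it follows that $(B^{\mathsf T}B)^2=0$. In that case the Gram matrix is invertible, of rank $\binom{d-1}{n+1}$.

By \eqref{eq:gram}, these numbers are lower bounds for the rank of $(T-1)^n$ on $H^n(Y;\F_2)$. This rank is the number of Jordan blocks of size $n+1$. By Remark~\ref{rem:block}, each of them adds at least $\lfloor n/2\rfloor$ to $a(Y)$.
\end{proof}

\begin{example}
Let $g$ be a generic real quintic form and let $t\neq0$ be small. The Calabi--Yau threefold $x_0x_1x_2x_3x_4+tg=0$ is never maximal. In the same way, a generic small perturbation of five planes in $\P^3$ has $b_*(\R Y)\le47$, whereas the Smith--Thom bound is $55$.
\end{example}

\end{document}
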